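# A short proof of Rudolph's theorem for amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Downarowicz, Thouvenot and Weiss proved that, for a full shift over a countably infinite amenable group, the Bernoulli measures of entropy $c>0$ form a dense $G_\delta$ set among the invariant measures of entropy at least $c$. We derive both the density and the $G_\delta$ property from one elementary resampling lemma. The argument uses no tiling theorem, ergodic theorem, orbit equivalence or very weak Bernoulli condition. Ornstein theory is quoted once, to replace "factor of i.i.d." by "Bernoulli".

## 1. Introduction

Let $G$ be a countably infinite amenable group and $\Lambda$ a finite set. Let $\mathcal M$ be the space of shift-invariant probability measures on $\Lambda^G$, with the weak\* topology. Put $\mathcal M_c=\{\mu\in\mathcal M:h(\mu)\ge c\}$. A measure is *Bernoulli* if its shift system is isomorphic to an i.i.d. $G$-process.

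**Theorem 1** ([DTW, Theorem 1.2]). *For $0<c\le\log|\Lambda|$, the Bernoulli measures of entropy $c$ form a dense $G_\delta$ subset of $\mathcal M_c$.*

**Previous work.** Rudolph presented the theorem for $\mathbb Z$ in a 2003 seminar, and Thouvenot and Weiss published a proof [TW]. For general $G$, the only proof I know is that of Downarowicz, Thouvenot and Weiss [DTW].

- Their density argument uses the exact tiling theorem of [CJKMST], free factors of small entropy, and the mean and pointwise ergodic theorems.
- Their $G_\delta$ argument passes to a $\mathbb Z$-action by the orbit equivalence theorems of Dye and Ornstein–Weiss. It then uses the invariance of conditional entropy and of relative Bernoullicity under orbit equivalence, and the relative very weak Bernoulli criterion.

Both halves also use the following classical theorem.

**Factor theorem** (Ornstein–Weiss [OW]; see also [DP]). *A factor of an i.i.d. $G$-process with values in a standard probability space is isomorphic to an i.i.d. $G$-process.*

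By this theorem, Theorem 1 is equivalent to the following statement, which is what we prove.

**Theorem 2.** *For $0<c\le\log|\Lambda|$, the measures of entropy $c$ that are factors of i.i.d. processes form a dense $G_\delta$ subset of $\mathcal M_c$.*

**What is new.** The contribution is the proof. Theorem 2 is proved from the Følner condition and the basic facts in Section 2. It uses none of the tools listed above, not even the factor theorem. There are three simplifications.

1. Tilings are replaced by an explicit random partition: each site joins the site with the least random label in its translate of a Følner set. The shapes of the cells do not matter, and the entropy estimate has no boundary terms.
2. Entropy is lowered to exactly $c$ by changing the input of a block code. This leaves the law on a prescribed window exactly unchanged.
3. The $G_\delta$ set is exhibited as a set of continuity points, namely the finitely determined measures of entropy $c$. We deduce that these are the factors of i.i.d. from the same lemma that gives density.

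**Credit.** Finite determination, and the strategy of copying a joint distribution and iterating, are due to Ornstein [O]. The statement of Proposition 6 belongs to the theory in [OW], but we prove it in full. Independent filling of tiles and the use of the intermediate value theorem appear in [DTW]. The least-label rule is Broder's min-hash [B], and constructions on random finite cells are common for factors of i.i.d. (see [S]). Lemma 5 and its proof are Marton's [M]. The process $V$ in Section 4 is an explicit instance of the weak equivalence of Bernoulli shifts [AW].

A recent preprint of Austin [A] relates Bernoullicity to differentiability of the pressure. I have not been able to consult its full text, and nothing from it is used. The relative version of Theorem 1 sketched in [DTW] is not treated here.

## 2. Conventions and basic facts

The shift is $(gx)_k=x_{kg}$, and $e$ is the identity of $G$. A Følner sequence satisfies $|gF_n\triangle F_n|/|F_n|\to0$ for every $g$. Logarithms are natural.

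A *process* is a random family $X=(X_g)_{g\in G}$ with shift-invariant law. Alphabets are finite, except for auxiliary sources of randomness. Ergodicity is never assumed. We write $X_D$ for the restriction to $D\subset G$, and $\sim$ for equality in law.

A *factor* of $X$ is a process $Y_g=\varphi(gX)$ with $\varphi$ Borel. It is a *block factor* if $\varphi$ depends only on the coordinates in a finite set, its *window*. A process is *FIID* if it has the law of a factor of an i.i.d. process. The latter can always be taken uniform on $[0,1)$.

**Entropy.** For a process $(X,Y)$ put $h(Y|X)=h(X,Y)-h(X)$. We use the standard infimum rule
$$
h(Y|X)=\inf_{D}\frac{H(Y_D|X)}{|D|},\tag{1}
$$
where $D$ ranges over the nonempty finite subsets of $G$. Constant $X$ gives the formula for $h(Y)$. To see (1), recall that $h(Y|X)$ is the limit of this ratio along a Følner sequence [WZ]. The limit is the infimum because Shearer's inequality gives $|D|\,H(Y_F|X)\le|D^{-1}F|\,H(Y_D|X)$; compare [DFR].

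Formula (1) has two familiar consequences.

- **(a)** Since $H(Y_D|X)=\inf_{E\text{ finite}}H(Y_D|X_E)$, the quantity $h(Y|X)$ is upper semicontinuous in the law of $(X,Y)$. In particular, so is $h(Y)$.
- **(b)** We have $h(Y)-h(X)\le H(Y_e|X)$. So factors do not increase entropy. By Fano's inequality, for a fixed common alphabet, $|h(X)-h(Y)|\to0$ as $\mathbb P(X_e\ne Y_e)\to0$.

**Convergence.** For processes with a common alphabet, $X^n\to X$ means weak\* convergence of the laws. We write $X^n\xrightarrow{h}X$ if in addition $h(X^n)\to h(X)$.

A *joining* of $X$ and $Y$ is a process $(\tilde X,\tilde Y)$ with $\tilde X\sim X$ and $\tilde Y\sim Y$. Ornstein's distance $\bar d(X,Y)$ is the infimum of $\mathbb P(\tilde X_e\ne\tilde Y_e)$ over all joinings. It is a metric on laws, and $\bar d$-convergence implies weak\* convergence.

## 3. The resampling lemma

**Lemma 3.** *Let $(X,Y)$ be a process and let $X^n\xrightarrow{h}X$. Let $U$ be i.i.d., uniform on $[0,1]^2$ and independent of $X^n$. There are block factors $Y^n$ of $(X^n,U)$ such that*
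$$
(X^n,Y^n)\to(X,Y)\qquad\text{and}\qquad Y^n\xrightarrow{h}Y .
$$
*If $X^n\sim X$ for all $n$, then moreover $h(Y^n|X^n)\ge h(Y|X)$.*

*Proof.* Let $B$ be the alphabet of $Y$. For finite $C\subset G$, let $q_C(\cdot|a)$ be the conditional law of $Y_C$ given $X_C=a$. Take it to be uniform if that event is null.

Choose a Følner sequence $(F_n)$. By repeating its terms, we may assume that the total variation distance $\delta_n$ between the laws of $X^n_{F_n}$ and $X_{F_n}$ tends to $0$.

*Construction.* Write $F=F_n$ and $U_g=(R_g,S_g)$. Define
$$
z(g)=\text{the point of }F^{-1}g\text{ at which }R\text{ is least}.
$$
Ties have probability zero; break them by a fixed ordering of $F$. Call the nonempty level sets of $z$ *cells*. The cell $C=z^{-1}(v)$ is contained in $Fv$.

On this cell, let $Y^n_C$ be a sample from $q_C(\cdot|X^n_C)$. To do this equivariantly, translate $C$ to $Cv^{-1}\subset F$ and generate the sample from the uniform variable $S_v$ by a fixed Borel rule. Then $Y^n$ is a block factor of $(X^n,U)$. Given $(X^n,R)$, different cells are filled independently.

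*Law.* A nonempty finite set $K$ lies in one cell whenever the minimum of $R$ over $\bigcup_{k\in K}F^{-1}k$ is attained in $\bigcap_{k\in K}F^{-1}k$. This event has probability
$$
\frac{|\bigcap_{k\in K}k^{-1}F_n|}{|\bigcup_{k\in K}k^{-1}F_n|}\longrightarrow1 .
$$
Given $R$, on each cell $C$ the law of $(X^n_C,Y^n_C)$ is within $\delta_n$ of the law of $(X_C,Y_C)$ in total variation. Hence $(X^n,Y^n)\to(X,Y)$.

*Entropy.* Fix a finite set $E$ and a value of $R$. For each cell $C$ meeting $E$, let $f_C(a)$ be the entropy of the marginal of $q_C(\cdot|a)$ on $C\cap E$. Then $0\le f_C\le|C\cap E|\log|B|$, and by (1),
$$
\mathbb E f_C(X_C)=H(Y_{C\cap E}|X_C)\ge H(Y_{C\cap E}|X)\ge|C\cap E|\,h(Y|X).
$$
Replacing $X_C$ by $X^n_C$ changes this expectation by at most $\delta_n|C\cap E|\log|B|$.

The conditional law of $Y^n_E$ given $(X^n,R)$ is a product over cells, so its entropy is $\sum_Cf_C(X^n_C)$. Averaging over $X^n$, and then over the independent $R$, gives
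$$
H(Y^n_E|X^n)\ge H(Y^n_E|X^n,R)\ge|E|\bigl(h(Y|X)-\delta_n\log|B|\bigr).
$$
By (1) again,
$$
h(Y^n|X^n)\ge h(Y|X)-\delta_n\log|B|.\tag{2}
$$
If $X^n\sim X$, then $\delta_n=0$, which proves the last assertion.

Finally,
$$
h(Y^n)=h(X^n)+h(Y^n|X^n)-h(X^n|Y^n).
$$
Apply the hypothesis to the first term, (2) to the second and (a) to the third. This gives
$$
\liminf h(Y^n)\ge h(X)+h(Y|X)-h(X|Y)=h(Y).
$$
Also $\limsup h(Y^n)\le h(Y)$ by (a). ∎

## 4. Density

**Proposition 4.** *For $c>0$, the FIID measures of entropy $c$ are dense in $\mathcal M_c$.*

*Proof.* Let $\mu\in\mathcal M_c$ and let $K\subset G$ be finite and nonempty. Apply Lemma 3 with constant $X^n=X$. We obtain a block factor $Y_g=\varphi(gU)$ with $h(Y)\ge h(\mu)\ge c$, whose law on $K$ is as close as we wish to that of $\mu$. It suffices to find an FIID process of entropy $c$ with the same law on $K$ as $Y$.

Let $W\ni e$ be a window for $\varphi$ and put $L=WK$, so that $Y_K$ is a function of $U_L$. We first imitate $U_L$ using little entropy. As $G$ is infinite, there are $s_1,s_2,\ldots\in G$ with the sets $s_iL$ pairwise disjoint. Let $\xi$ be a $\{0,1\}$-valued i.i.d. process, independent of $U$, with $0<h(\xi)<c$. The law of the sequence $(\xi_{s_i})_{i\ge1}$ is nonatomic, so some Borel map $f$ sends it to the law of $U_e$. Put
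$$
V_g=f\bigl((\xi_{s_ig})_{i\ge1}\bigr).
$$
Then $V$ is a factor of $\xi$. The variables $V_g$ with $g\in L$ use disjoint sets of coordinates of $\xi$, so $V_L\sim U_L$.

Now interpolate. Let $T$ be i.i.d., uniform on $(0,1)$ and independent of $(U,\xi)$. For $0\le t\le1$ define
$$
U^t_g=\begin{cases}U_g&\text{if }T_g<t,\\ V_g&\text{otherwise,}\end{cases}
\qquad\qquad Y^t_g=\varphi(gU^t).
$$
Each $Y^t$ is a factor of the i.i.d. process $(U,\xi,T)$. Conditioning on $T$ shows that $U^t_L\sim U_L$, and so $Y^t_K\sim Y_K$.

Since $\mathbb P(Y^s_e\ne Y^t_e)\le|W|\,|s-t|$, the function $t\mapsto h(Y^t)$ is continuous by (b). The process $Y^0$ is a factor of $\xi$, and $Y^1=Y$. Thus $h(Y^0)<c\le h(Y^1)$, and $h(Y^t)=c$ for some $t$. ∎

## 5. The $G_\delta$ property

A process $X$ is *finitely determined* if $X^n\xrightarrow{h}X$ implies $\bar d(X^n,X)\to0$. We start with the basic example.

**Lemma 5** (Marton). *Let $Z$ be i.i.d. and uniform on an alphabet of size $m$. Every process $Z'$ on that alphabet satisfies*
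$$
\bar d(Z',Z)\le\sqrt{(\log m-h(Z'))/2}.
$$

*Proof.* Enumerate a finite set $F$ as $g_1,\dots,g_N$. Let $p_i$ be the conditional law of $Z'_{g_i}$ given $Z'_{g_1},\dots,Z'_{g_{i-1}}$. Couple $Z'_F$ and $Z_F$ one site at a time, using at step $i$ a maximal coupling of $p_i$ with the uniform law.

By Pinsker's inequality, the conditional probability of disagreement at step $i$ is at most $\sqrt{(\log m-H(p_i))/2}$. Also $\sum_i\mathbb EH(p_i)=H(Z'_F)\ge Nh(Z')$. So Jensen's inequality gives
$$
\frac1{|F|}\sum_{g\in F}\mathbb P(Z'_g\ne Z_g)\le\sqrt{(\log m-h(Z'))/2}.
$$
Extend this to a coupling of the whole processes, and average its translates by the elements of $F$. Any weak\* limit point of these averages along a Følner sequence is a joining with the required bound. ∎

**Proposition 6.** *A process is FIID if and only if it is finitely determined.*

*Proof.* **Only if.** Let $X$ be a factor of an i.i.d. process $T$, uniform on $[0,1)$, and let $\varepsilon>0$. The variable $X_e$ can be approximated by a function of finitely many binary digits of finitely many $T_g$. So for some $k$, the uniform i.i.d. process $Z_g=\lfloor2^kT_g\rfloor$ has a block factor $\Psi(Z)$, with window $W$, such that $\mathbb P(X_e\ne\Psi(Z)_e)<\varepsilon$.

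Let $X^n\xrightarrow{h}X$. Lemma 3, applied to $(X,Z)$, gives processes $Z^n$ with $(X^n,Z^n)\to(X,Z)$ and $h(Z^n)\to h(Z)$. By the triangle inequality and a union bound over $W$,
$$
\bar d(X^n,X)\le\mathbb P\bigl(X^n_e\ne\Psi(Z^n)_e\bigr)+|W|\,\bar d(Z^n,Z)+\mathbb P\bigl(\Psi(Z)_e\ne X_e\bigr).
$$
The first term involves finitely many coordinates, so it converges to the third. The second tends to $0$ by Lemma 5. Thus $\limsup\bar d(X^n,X)\le2\varepsilon$, and $\varepsilon$ was arbitrary.

**If.** Let $Y$ be finitely determined. Suppose that $\bar d(X,Y)<\varepsilon$, and let $U$ be as in Lemma 3, independent of $X$. We claim that $(X,U)$ has a factor $X'$ with
$$
\mathbb P(X'_e\ne X_e)<\varepsilon\qquad\text{and}\qquad\bar d(X',Y)<\varepsilon/2.
$$
Choose a joining of $X$ and $Y$ with disagreement probability less than $\varepsilon$, and apply Lemma 3 to it with $X^n=X$. Convergence of the joint laws gives $\mathbb P(Y^n_e\ne X_e)<\varepsilon$ for large $n$. Finite determination gives $\bar d(Y^n,Y)\to0$. So $X'=Y^n$ works for large $n$.

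Start with a constant process $X^{(0)}$ and $\varepsilon=2$. Apply the claim repeatedly, with independent sources $U^{(1)},U^{(2)},\dots$. This produces factors $X^{(j)}$ of the single i.i.d. process $(U^{(1)}_g,U^{(2)}_g,\dots)_{g\in G}$ such that
$$
\mathbb P\bigl(X^{(j+1)}_e\ne X^{(j)}_e\bigr)<2^{1-j}\qquad\text{and}\qquad\bar d(X^{(j)},Y)<2^{1-j}.
$$
By the Borel–Cantelli lemma, $X^{(j)}$ almost surely converges at every site. The limit is a factor of the same i.i.d. process, and it has the law of $Y$. ∎

**Proof of Theorems 1 and 2.** For $k\ge1$, let $\mathcal O_k$ be the union of all open sets $\mathcal V\subset\mathcal M$ such that, for some $\delta>0$,
$$
\{\nu\in\mathcal V:|h(\nu)-c|<\delta\}\quad\text{has $\bar d$-diameter less than }1/k.
$$
Each $\mathcal O_k$ is open. Since $\mathcal M$ is metrizable, the definition of finite determination says that a measure of entropy $c$ is finitely determined exactly when it lies in every $\mathcal O_k$. By Proposition 6, the set of FIID measures of entropy $c$ is therefore
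$$
\mathcal M_c\cap\bigcap_{k\ge1}\Bigl(\mathcal O_k\cap\{\mu\in\mathcal M:h(\mu)<c+1/k\}\Bigr).
$$
This is a $G_\delta$ subset of $\mathcal M_c$ by (a), and it is dense by Proposition 4. This proves Theorem 2.

By the factor theorem, a measure is FIID if and only if it is Bernoulli. This proves Theorem 1. ∎
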